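\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PB}{\mathbf{P}_B}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Div}{Div}
\renewcommand{\le}{\leqslant}
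\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\title[The Erd\H{o}s--Kac law for integral points]{A short proof of the multivariate Erd\H{o}s--Kac law for integral points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G05, 60F05, 11N36}

\begin{document}

\begin{abstract}
El-Baz, Loughran and Sofos showed that the numbers of primes at which an integral point meets given divisors are asymptotically jointly normal, provided that the integral points are effectively equidistributed. We give a short proof. One application of Taylor's formula shows that the characteristic function is close to an Euler product, from which the limit can be read off. This replaces the method of moments, the random model, the central limit theorem and the fundamental lemma of the sieve.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

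\subsection{Erd\H{o}s--Kac}
Write $\omega(m)$ for the number of distinct prime factors of $m$. By a theorem of Erd\H{o}s and Kac \cite{EK}, if $m$ is drawn uniformly from the positive integers up to $B$, then the law of
\[
\frac{\omega(m)-\log\log B}{\sqrt{\log\log B}}
\]
tends to the standard normal law as $B\to\infty$. Joint laws were found by LeVeque \cite{LeV} for consecutive integers and by Tanaka \cite{Tan} for values of coprime polynomials. El-Baz, Loughran and Sofos \cite{ELS} extended these results to integral points on varieties. Our purpose is to give a simpler proof of their theorem.

\subsection{The geometric statement}
Consider a quasi-projective variety $X\subset\PP^N_\Q$ with a model $\cX$ over $\Z$, and let $H$ be the naive height on $\PP^N(\Q)$. Let $\PB$ be the uniform probability measure on
\[
\Omega_B=\{x\in\cX(\Z):H(x)\le B\}.
\]
The integral points are \emph{effectively equidistributed} if there are $A,M,\eta>0$ such that
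\begin{equation}\label{eq:equi}
\PB[x\bmod Q\in\Upsilon]=\frac{\#\Upsilon}{\#\cX(\Z/Q\Z)}+O(Q^MB^{-\eta}),
\end{equation}
uniformly over square-free $Q$ with no prime factor $p\le A$ and over $\Upsilon\subset\cX(\Z/Q\Z)$. Given a closed subscheme $\cZ\subset\cX$ and an integral point $x\notin\cZ(\Z)$, let $\omega_\cZ(x)$ count the primes $p$ with $x\bmod p\in\cZ(\F_p)$.

\begin{theorem}[{\cite[Thm.~1.8]{ELS}}]\label{thm:main}
Assume \eqref{eq:equi}. Let $D_1,\dots,D_n$ be non-zero reduced divisors on $X$, with closures $\cD_1,\dots,\cD_n$ in $\cX$, and put $\cD=\bigcup_j\cD_j$. Write $c_{j,k}$ for the number of irreducible components shared by $D_j$ and $D_k$. For $x$ uniform in $\Omega_B\setminus\cD(\Z)$ and $B\to\infty$, we have
\[
\left(\frac{\omega_{\cD_j}(x)-c_{j,j}\log\log B}{\sqrt{c_{j,j}\log\log B}}\right)_{1\le j\le n}
\Rightarrow\cN(\mathbf 0,\Sigma),
\qquad
\Sigma=\left(\frac{c_{j,k}}{\sqrt{c_{j,j}c_{k,k}}}\right)_{j,k}.
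\]
The rank of $\Sigma$ equals that of the subgroup of $\Div X$ generated by $D_1,\dots,D_n$.
\end{theorem}

\subsection{The method and earlier work}
The proof in \cite{ELS} follows Billingsley \cite{Bil69}. It constructs an independent model, compares all mixed moments with those of the model, applies Lindeberg's theorem to the model, and bounds the growth of its moments in order to transfer the limit. The fundamental lemma of the sieve is then used to reach the stated normalisation. Granville and Soundararajan \cite{GS} found a direct way to evaluate such moments, by sorting tuples of primes according to their repetitions. See Yip \cite{Yip} for a recent multivariate use of their method, and Miller \cite{Mil} for an approach through cumulants.

We use no moment beyond the first. Put $L=\log\log B$. The characteristic function in question is essentially the mean of a product of factors $1+z_j=\exp(it_j/\sqrt L)$, one for each prime at which $x$ meets $\cD_j$. We discard the large primes, multiply out, and keep the terms of degree below $K=\lceil L\rceil$. Since the factors lie in the unit disc, the error is bounded by the terms of degree exactly $K$, taken in absolute value, and \eqref{eq:equi} still applies to these. Since $z_j\to0$, the crudest estimate shows that they are negligible. We are left with an Euler product.

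The truncation is that of Brun's pure sieve \cite[Ch.~I.4]{Ten}, which is the case $z_j=-1$, and we claim no novelty for the inequality behind it. For real factors it is a standard tool in the study of limited independence; see Even et al.\ \cite{EGLNV} and the account in \cite[\S1.2]{GY}. In number theory, the closest precedent known to us is due to Alladi \cite{All}, who obtains moments of additive functions by applying the combinatorial sieve to their Laplace transforms. Characteristic functions were used by R\'enyi and Tur\'an \cite{RT}, by way of Dirichlet series, and by Kubilius \cite{Kub}, by way of the fundamental lemma and his model. The saving here comes from truncating the characteristic function itself. The removal of large primes by a first moment is as in \cite{Bil69}, and our geometric step follows \cite[\S3]{ELS}.

\subsection{Outline of the paper}
In \S\ref{sec:EK} we prove a limit theorem for integer sequences, which contains \cite[Thm.~2.1]{ELS}. In \S\ref{sec:points} we deduce Theorem~\ref{thm:main}, whose proof is then complete. The original argument passes through a more technical theorem on additive functions, \cite[Thm.~2.5]{ELS}. We do not need that result, but we give a short separate proof of it in \S\ref{sec:additive}. No result of \cite{ELS} is assumed anywhere.

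\subsection{Notation and conventions}
\subsubsection*{Number theory}
The letter $p$ denotes a prime, and $\omega(0)=0$. For integer vectors, $\bd\mid\bm$ means that $d_j\mid m_j$ for all $j$. A function $g$ of $\bd$ is \emph{multiplicative} if $g(d_1d_1',\dots,d_nd_n')=g(\bd)g(\bd')$ whenever $d_1\cdots d_n$ and $d_1'\cdots d_n'$ are coprime.

\subsubsection*{Algebraic geometry}
Varieties are geometrically integral, and components are taken over $\Q$. A model of $X$ is a scheme of finite type over $\Z$ with generic fibre $X$. The group of Weil divisors is $\Div X$.

\subsubsection*{Probability theory}
We write $\E_B$ for the mean under $\PB$, and $\Rightarrow$ for convergence in distribution. The law $\cN(\mathbf 0,\Sigma)$ has characteristic function $\exp(-\frac12\mathbf t^{\mathsf T}\Sigma\mathbf t)$, where $\Sigma$ may be singular. By L\'evy's continuity theorem \cite[\S29]{Bil95}, pointwise convergence of characteristic functions to this function implies convergence to $\cN(\mathbf 0,\Sigma)$. Adding a vector that tends to zero in probability does not change a limit law.

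\section{A multivariate Erd\H{o}s--Kac theorem}\label{sec:EK}

\subsection{Statement}\label{sec:setup}
For each large $B$, let $(\Omega_B,\PB)$ be any finite probability space, carrying a random vector $\bm=(m_1,\dots,m_n)$ of non-negative integers. Fix $A\ge1$. From now on, $\bd$ denotes a vector of $n$ square-free positive integers with no prime factor $p\le A$, and sums and products over primes are restricted to $p>A$. We suppose that
\[
g(\bd)=\lim_{B\to\infty}\PB[\,\bd\mid\bm\,]
\]
exists and is multiplicative, and we put $r(\bd)=\PB[\,\bd\mid\bm\,]-g(\bd)$.

For $S\subset\{1,\dots,n\}$, let $g_S(p)$ be the value of $g$ at the vector with $d_j=p$ for $j\in S$ and $d_j=1$ otherwise. We abbreviate $g_{\{j\}}$ to $g_j$. These numbers are limits of probabilities, so $g_\varnothing(p)=1$ and $0\le g_S(p)\le g_j(p)\le1$ for $j\in S$.

\begin{theorem}\label{thm:EK}
Let $F=F(B)\to\infty$ and $L=\log\log F$. Assume the following.
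\begin{enumerate}
\item[(a)] We have $g_j(p)\to0$ as $p\to\infty$, and there are constants $c_{j,k}$ such that, as $T\to\infty$,
\[
\sum_{p\le T}g_j(p)=c_{j,j}\log\log T+O(1),\qquad
\sum_{p\le T}g_{\{j,k\}}(p)=(c_{j,k}+o(1))\log\log T.
\]
\item[(b)] For each $j$ we have $\PB[1\le m_j\le F]\to1$.
\item[(c)] For some $\epsilon=\epsilon(B)\in(0,1]$ with $\epsilon\sqrt L\to\infty$, we have
\[
R:=\sum_{d_1,\dots,d_n\le F^\epsilon}|r(\bd)|\to0.
\]
\end{enumerate}
Then
\[
\left(\frac{\omega(m_j)-c_{j,j}L}{\sqrt L}\right)_{1\le j\le n}\Rightarrow\cN\big(\mathbf 0,(c_{j,k})\big).
\]
\end{theorem}

\begin{remark}
In \cite[Thm.~2.1]{ELS} one has $\epsilon=(\log L)/\sqrt L$, a stronger form of (a), and the stronger requirement that $R\ll_\gamma L^{-\gamma}$ for every $\gamma>0$. The condition $F\to\infty$ is automatic there: since $c_{1,1}>0$, infinitely many $p$ have $g_1(p)>0$, and for each of them (b) forces $F\ge p$ for large $B$.
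\end{remark}

\subsection{The proof of Theorem~\ref{thm:EK}}
We need one inequality.

\begin{lemma}\label{lem:taylor}
Let $w_1,\dots,w_\ell\in\CC$ satisfy $|1+w_h|\le1$ and $|w_h|\le\delta$. For every integer $K\ge1$,
\[
\Bigg|\prod_{h=1}^\ell(1+w_h)-\sum_{\substack{I\subset\{1,\dots,\ell\}\\ \#I<K}}\ \prod_{h\in I}w_h\Bigg|\le\binom{\ell}{K}\delta^K.
\]
\end{lemma}

\begin{proof}
Put $f(s)=\prod_h(1+sw_h)$. For $0\le s\le1$ every factor lies in the unit disc, by convexity. Hence
\[
\frac{|f^{(K)}(s)|}{K!}=\Bigg|\sum_{\#I=K}\ \prod_{h\in I}w_h\prod_{h\notin I}(1+sw_h)\Bigg|\le\binom{\ell}{K}\delta^K.
\]
By Taylor's formula with integral remainder, $|f(1)-\sum_{k<K}f^{(k)}(0)/k!|$ obeys the same bound. This is the claim.
\end{proof}

Take $B$ large and set
\[
y=F^{1/L^2},\qquad K=\lceil L\rceil,\qquad \omega_j=\#\{A<p\le y:p\mid m_j\}.
\]
Then $y^K\le F^\epsilon$ and $\log\log y=L-2\log L$. In particular, (a) gives
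\begin{equation}\label{eq:mean}
\sum_{p\le y}g_j(p)=c_{j,j}L+O(\log L).
\end{equation}

\subsubsection{Removing the large primes}
If $1\le m_j\le F$, then at most $1/\epsilon$ primes above $F^\epsilon$ divide $m_j$, so
\[
0\le\omega(m_j)-\omega_j\le A+1/\epsilon+\#\{y<p\le F^\epsilon:p\mid m_j\}.
\]
The last term has mean at most $R+\sum_{y<p\le F}g_j(p)\ll\log L$. By (b), (c) and Markov's inequality, $(\omega(m_j)-\omega_j)/\sqrt L\to0$ in probability. We may therefore replace $\omega(m_j)$ by $\omega_j$.

\subsubsection{Passing to an Euler product}
Fix $\mathbf t\in\R^n$. Put $z_j=\exp(it_j/\sqrt L)-1$ and $\delta=\max_j|z_j|\ll L^{-1/2}$. The characteristic function of $(\omega_j/\sqrt L)_j$ at $\mathbf t$ is
\[
\Phi=\E_B\prod_{j=1}^n(1+z_j)^{\omega_j}.
\]
Let $\bd$ run over the vectors whose prime factors lie in $(A,y]$, and write $\omega(\bd)=\sum_j\omega(d_j)$ and $z_\bd=\prod_jz_j^{\omega(d_j)}$. Apply Lemma~\ref{lem:taylor} with one factor $1+z_j$ for each pair $(j,p)$ such that $A<p\le y$ and $p\mid m_j$. Sets of such pairs correspond to vectors $\bd\mid\bm$, so at every point of $\Omega_B$ we have
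\[
\Bigg|\prod_{j=1}^n(1+z_j)^{\omega_j}-\sum_{\omega(\bd)<K}z_\bd\one_{\bd\mid\bm}\Bigg|
\le\delta^K\sum_{\omega(\bd)=K}\one_{\bd\mid\bm}.
\]
Now take means. Every coefficient has modulus at most $1$ and every $d_j$ is at most $y^K\le F^\epsilon$, so replacing $\PB[\,\bd\mid\bm\,]$ by $g(\bd)$ costs at most $R$ in total. Since $|z_\bd|\le\delta^K$ when $\omega(\bd)\ge K$, completing the sum on the left gives
\[
\Big|\Phi-\sum_\bd z_\bd\, g(\bd)\Big|\le R+2\delta^K\sum_\bd g(\bd).
\]
By multiplicativity and \eqref{eq:mean}, there is a constant $C$ with
\[
\sum_\bd g(\bd)=\prod_{p\le y}\sum_Sg_S(p)\le\exp\Big(2^n\sum_j\sum_{p\le y}g_j(p)\Big)\le C^K.
\]
As $C\delta\to0$, a second use of multiplicativity yields
\begin{equation}\label{eq:euler}
\Phi=\prod_{p\le y}(1+a_p)+o(1),\qquad a_p=\sum_{S\ne\varnothing}g_S(p)\prod_{j\in S}z_j.
\end{equation}

\subsubsection{Conclusion of the proof}
We have $a_p\ll L^{-1/2}\sum_jg_j(p)$. Also $\sum_{p\le y}g_j(p)^2=o(L)$, by \eqref{eq:mean} and because $g_j(p)\to0$. Thus $\sum_{p\le y}|a_p|^2\to0$, and the product in \eqref{eq:euler} equals $\exp(\sum_{p\le y}a_p+o(1))$.

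By \eqref{eq:mean}, the set $S=\{j\}$ contributes to $\sum_{p\le y}a_p$ the amount
\[
\Big(\frac{it_j}{\sqrt L}-\frac{t_j^2}{2L}+O(L^{-3/2})\Big)\big(c_{j,j}L+O(\log L)\big)
=ic_{j,j}t_j\sqrt L-\tfrac12c_{j,j}t_j^2+o(1).
\]
By (a), a set $S=\{j,k\}$ with $j<k$ contributes $-c_{j,k}t_jt_k+o(1)$. Larger sets contribute $O(\delta^3L)=o(1)$. Therefore
\[
\Phi\cdot\exp\Big(-i\sqrt L\sum_jc_{j,j}t_j\Big)\longrightarrow\exp\Big(-\frac12\sum_{j,k}c_{j,k}t_jt_k\Big),
\]
and L\'evy's theorem finishes the proof. \qed

\section{Application to integral points}\label{sec:points}

\subsection{Points over finite fields}
We quote two classical facts about a number field $k$ and its prime ideals $\fp$, whose norms we denote by $\mathrm N\fp$.
\begin{itemize}
\item (Lang--Weil \cite{LW}; see \cite[Thm.~7.7.1]{Poo}.) Fix a scheme of finite type over $\mathcal O_k$ whose generic fibre has dimension at most $v$. Its fibre at $\fp$ has $O((\mathrm N\fp)^v)$ rational points. If the generic fibre is geometrically integral of dimension $v$, the number is $(\mathrm N\fp)^v+O((\mathrm N\fp)^{v-1/2})$.
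\item (Mertens' theorem for $k$; see \cite{Ros}.) We have $\sum_{\mathrm N\fp\le T}1/\mathrm N\fp=\log\log T+O(1)$. The ideals whose norm is not prime contribute $O(1)$ to this sum.
\end{itemize}
For a closed subscheme $\cZ\subset\cX$, put $\rho_\cZ(p)=\#\cZ(\F_p)/\#\cX(\F_p)$.

\begin{lemma}\label{lem:density}
Suppose that $Z=\cZ_\Q$ is not all of $X$ and has exactly $c$ irreducible components of codimension one. Then $\rho_\cZ(p)\ll1/p$ and $\sum_{p\le T}\rho_\cZ(p)=c\log\log T+O(1)$.
\end{lemma}

\begin{proof}
We may take $\cZ$ reduced. Let $v=\dim X$. For each component $E$ of codimension one, let $k_E$ be the algebraic closure of $\Q$ in $\Q(E)$, and choose a smooth dense open $U_E\subset E$ that meets no other component of $Z$. Then $U_E$ is a geometrically integral variety over $k_E$. After inverting finitely many primes, the $U_E$ spread out to disjoint open subschemes of $\cZ$, each defined over the corresponding $\mathcal O_{k_E}$. An $\F_p$-point of such a subscheme consists of a prime of $k_E$ of norm $p$ and a rational point of the fibre there.

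The rest of $Z$ has dimension at most $v-2$, and $\#\cX(\F_p)=p^v+O(p^{v-1/2})$. So Lang--Weil gives
\[
\rho_\cZ(p)=\frac1p\sum_E\#\{\fp\subset\mathcal O_{k_E}:\mathrm N\fp=p\}+O(p^{-3/2}).
\]
This is $O(1/p)$, and Mertens' theorem for each $k_E$ gives the sum over $p$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Enlarge $A$ so that the inclusion $X\subset\PP^N_\Q$ extends to a morphism from $\cX$ to $\PP^N$ once the primes $p\le A$ are inverted. For $x\in\Omega_B$, put $m_j(x)=0$ if $x\in\cD_j(\Z)$. Otherwise let $m_j(x)$ be the product of the primes $p>A$ with $x\bmod p\in\cD_j(\F_p)$.

\subsubsection{Application of Theorem~\ref{thm:EK}}
We begin with (b). Fix finitely many integral forms that cut out the closure of $D_j$ in $\PP^N_\Q$. If $x\notin\cD_j(\Z)$, then one of them, say $f$, is non-zero at a primitive coordinate vector $\mathbf x$ of $x$. Every prime in the product defining $m_j(x)$ divides $f(\mathbf x)$. Hence the product is finite, and for $B\ge2$ we have
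\[
1\le m_j(x)\le|f(\mathbf x)|\le F:=B^\kappa
\]
with a suitable constant $\kappa\ge1$. Moreover, for any fixed $p>A$, \eqref{eq:equi} and Lemma~\ref{lem:density} give $\limsup_B\PB[\cD(\Z)]\le\rho_\cD(p)\ll1/p$. Thus $\PB[\cD(\Z)]\to0$, and (b) holds.

Next, $\bd\mid\bm(x)$ says that $x\bmod p\in\cD_j(\F_p)$ whenever $p\mid d_j$. This is a condition on $x$ modulo the least common multiple of the $d_j$. By \eqref{eq:equi} and the Chinese remainder theorem, $g$ exists and is multiplicative, with
\[
g_S(p)=\rho_{\bigcap_{j\in S}\cD_j}(p),\qquad r(\bd)\ll(d_1\cdots d_n)^MB^{-\eta}.
\]
Hence $R\ll F^{\epsilon n(M+1)}B^{-\eta}$, and (c) holds for a small fixed $\epsilon>0$. The components of $D_j\cap D_k$ of codimension one in $X$ are exactly the components shared by $D_j$ and $D_k$. So Lemma~\ref{lem:density} gives (a), with the constants $c_{j,k}$ of Theorem~\ref{thm:main}.

Theorem~\ref{thm:EK} therefore applies. We have $L=\log\log B+O(1)$, and $\omega_{\cD_j}(x)=\omega(m_j(x))+O(1)$ outside the set $\cD(\Z)$, whose probability tends to zero. Dividing the $j$th coordinate by $\sqrt{c_{j,j}}$ gives the stated limit law.

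\subsubsection{Rank of the matrix}
Give $\Div X\otimes\R$ the inner product for which the prime divisors are orthonormal. Then $\Sigma$ is the Gram matrix of the vectors $D_j/\sqrt{c_{j,j}}$, so its rank is the dimension of the span of the $D_j$. As $\Div X$ is free, this is the rank of the group they generate. \qed

\section{General additive functions}\label{sec:additive}

This section is not used above. The hypotheses of \cite[Thm.~2.5]{ELS} control only moduli with boundedly many prime factors, so we cannot truncate at $K=\lceil L\rceil$. We instead read off moments from the untruncated expansion.

\subsection{Statement}
Keep the notation of \S\ref{sec:setup}, with $m_j\ge1$, but do not assume (a)--(c). Let $\theta_1,\dots,\theta_n$ be real functions on the set of all primes with $|\theta_j|\le\Theta$. Let $f_j(m)$ be the sum of $\theta_j$ over all prime factors of $m$, and put
\[
\cM_j(T)=\sum_{p\le T}\theta_j(p)g_j(p),\qquad
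\cV_j(T)=\Big(\sum_{p\le T}\theta_j(p)^2g_j(p)(1-g_j(p))\Big)^{1/2}.
\]

\begin{theorem}[{\cite[Thm.~2.5]{ELS}}]\label{thm:additive}
Suppose that each $\cV_j(T)\to\infty$ and that the limits
\[
\sigma_{j,k}=\lim_{T\to\infty}\frac{\sum_{p\le T}\theta_j(p)\theta_k(p)\big(g_{\{j,k\}}(p)-g_j(p)g_k(p)\big)}{\cV_j(T)\cV_k(T)}
\]
exist. Let $F=F(B)$ and $\psi=\psi(B)\in(0,1]$ satisfy $y:=F^\psi\to\infty$, and write $M_j=\cM_j(y)$, $V_j=\cV_j(y)$. Assume that, for each $j$,
\begin{equation}\label{eq:trunc}
\PB[m_j\le F]\to1,\quad \psi V_j\to\infty,\quad
\frac{\cM_j(m_j)-M_j}{V_j}\Rightarrow0,\quad \frac{\cV_j(m_j)}{V_j}\Rightarrow1.
\end{equation}
Assume also that, for all positive integers $k_1,\dots,k_n$,
\begin{equation}\label{eq:level}
\prod_{j=1}^n\Big(\frac{|M_j|+\Theta}{V_j}\Big)^{k_j}\sum_{\omega(d_j)\le k_j\ \forall j}|r(\bd)|\to0,
\end{equation}
where $\bd$ has all its prime factors in $(A,y]$. Then
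\[
\left(\frac{f_j(m_j)-\cM_j(m_j)}{\cV_j(m_j)}\right)_{1\le j\le n}\Rightarrow\cN\big(\mathbf 0,(\sigma_{j,k})\big),
\]
with any convention for a vanishing denominator.
\end{theorem}

\begin{remark}
In \cite{ELS} the measure $\PB$ comes from weights of total mass $W\sim M(B)$, and the hypothesis is phrased through remainders $\mathcal R(\bd,B)$. It implies \eqref{eq:level}, because $Wr(\bd)=\mathcal R(\bd,B)-g(\bd)\mathcal R((1,\dots,1),B)$. The absolute value around $M_j$ is missing in \cite[Def.~2.4]{ELS}, but appears in \cite[Lem.~2.9]{ELS}, to which that hypothesis is applied.
\end{remark}

\subsection{The proof of Theorem~\ref{thm:additive}}
A positive integer up to $F$ has at most $A+1/\psi=o(V_j)$ prime factors outside $(A,y]$. By \eqref{eq:trunc} and Slutsky's theorem, it is enough to treat the vector $\mathbf U$ with entries
\[
U_j=\frac1{V_j}\sum_{p\le y}\theta_j(p)\big(\one_{p\mid m_j}-g_j(p)\big).
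\]
For each $p>A$, the vector $(\one_{p\mid m_j})_j$ has a limit law on $\{0,1\}^n$, by inclusion--exclusion. Let $(\xi_{j,p})_j$ have this law. For $\bs\in\CC^n$, put
\[
Y_p=\sum_j\frac{s_j\theta_j(p)}{V_j}\big(\xi_{j,p}-g_j(p)\big),\qquad
z_\bd(\bs)=\prod_j\Big(e^{-s_jM_j/V_j}\prod_{p\mid d_j}\big(e^{s_j\theta_j(p)/V_j}-1\big)\Big).
\]
Multiplying out gives $e^{\bs\cdot\mathbf U}=\sum_{\bd\mid\bm}z_\bd(\bs)$, with $\bd$ composed of primes in $(A,y]$. Since $g$ is multiplicative, we obtain the identity
\begin{equation}\label{eq:laplace}
\E_B\,e^{\bs\cdot\mathbf U}=\prod_{p\le y}\E\,e^{Y_p}+\sum_\bd z_\bd(\bs)\,r(\bd).
\end{equation}

Uniformly for $|s_j|\le1$ we have $\E Y_p=0$, $\max_p|Y_p|\to0$ and $\sum_{p\le y}\E|Y_p|^2\le n^2$. Hence $\log\E\,e^{Y_p}=\frac12\E Y_p^2+o(\E|Y_p|^2)$, and the product in \eqref{eq:laplace} tends uniformly to $\exp(\frac12\sum_{j,k}\sigma_{j,k}s_js_k)$. By Cauchy's formula its Taylor coefficients converge too.

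Fix $k_1,\dots,k_n\ge1$. The coefficient of $\prod_js_j^{k_j}$ in $z_\bd(\bs)$ vanishes unless $\omega(d_j)\le k_j$ for all $j$. In that case its modulus is at most the corresponding coefficient of $\prod_j\exp\big(s_j(|M_j|+k_j\Theta)/V_j\big)$. By \eqref{eq:level}, the last sum in \eqref{eq:laplace} thus contributes $o(1)$ to this coefficient. So $\E_B\prod_jU_j^{k_j}$ tends to the corresponding moment of $\mu=\cN(\mathbf 0,(\sigma_{j,k}))$.

It remains to see that positive exponents suffice. Let $\mu_B$ be the law of $\mathbf U$ and let $q(\mathbf u)=(u_1\cdots u_n)^2$. All mixed moments of the measure $q\mu_B$ tend to those of $q\mu$, whose Laplace transform is finite everywhere. Under these conditions the method of moments \cite[Thms.~29.4, 30.1 and 30.2]{Bil95} gives $q\mu_B\to q\mu$ weakly. Hence $\int\varphi\,\mathrm d\mu_B\to\int\varphi\,\mathrm d\mu$ for every continuous $\varphi$ with compact support in $\{q>0\}$. This open set has $\mu$-measure $1$, as every $\sigma_{j,j}=1$. Since the $\mu_B$ are probability measures, it follows that $\mu_B\to\mu$ weakly. \qed

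\end{document}
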